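# Asymptotically Optimal Randomized Routing Around Blockages in Series-Parallel Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-Canadian Traveller Problem, a traveller must cross a known network in which up to $k$ edges are blocked, and a blockage is revealed only when it is reached. The optimal deterministic competitive ratio is $2k+1$, and no randomized strategy does better than $k+1$. The randomized bound has been matched on unions of disjoint paths and on apex trees whose routes have equal lengths. We match it asymptotically on all two-terminal series-parallel networks with arbitrary edge lengths, by a polynomial-time strategy with ratio $k+O(k^{16/17})$. The strategy follows nearly shortest routes where few blockages have been seen, and sweeps in a random direction where many have been seen.

## 1. Introduction

### 1.1. Motivation

After a snowstorm or a flood, a driver typically has an accurate map but does not know which roads are closed. Papadimitriou and Yannakakis (1991) formalized this situation as the Canadian Traveller Problem. Bar-Noy and Schieber (1991) introduced the version with at most $k$ closures, which we abbreviate as $k$-CTP. When no reliable distribution of the closures is available, a strategy is judged by its *competitive ratio*. This is the worst-case ratio of the expected distance travelled to the length of the shortest open route.

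A deterministic traveller can be made to run into every blockage and to pay a full round trip for each, which gives the ratio $2k+1$. A randomized traveller can hope to meet only half of them, and Westphal (2008) showed that no ratio below $k+1$ is possible. It has been open since then on which networks randomization saves this factor of two.

Series-parallel networks are a natural class on which to ask the question. They contain the instances behind both lower bounds, and their routes may split and merge to any depth and may have unrelated lengths.

### 1.2. Related Work

Earlier results can be sorted according to three features.

- **The power of the strategy.** Westphal (2008) proved that $2k+1$ is the optimal deterministic ratio; see also Xu et al. (2009). Bergé et al. (2018) showed that randomized strategies without memory cannot improve the leading term $2k$. For general graphs, Demaine et al. (2021) gave a randomized strategy with ratio $(1+\sqrt2/2)k+O(1)$ that runs in pseudo-polynomial time. We know of no better published bound for series-parallel networks.
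- **The topology.** Bender and Westphal (2015) obtained the ratio $k+1$ when all routes are node-disjoint. Shiri and Salman (2019) modified their strategy so that it can be implemented on all such instances. Demaine et al. (2021) also treated apex trees, in which the source is joined to the leaves of a tree rooted at the destination. Both classes are series-parallel.
- **The lengths.** The ratio $k+1$ on apex trees requires all routes to have the same length. Unit edge lengths lead to a different problem, studied for instance on grids by Bergé et al. (2026).

Table 1 collects the closest results.

**Table 1.** Competitive ratios for the $k$-CTP.

| Author(s) | Networks | Lengths | Strategy | Ratio |
|---|---|---|---|---|
| Westphal (2008) | all | arbitrary | deterministic | $2k+1$ |
| Bender and Westphal (2015), Shiri and Salman (2019) | disjoint paths | arbitrary | randomized | $k+1$ |
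| Demaine et al. (2021) | apex trees | equal routes | randomized | $k+1$ |
| Demaine et al. (2021) | all | arbitrary | randomized, pseudo-polynomial | $1.708k+O(1)$ |
| This paper | series-parallel | arbitrary | randomized, polynomial | $k+O(k^{16/17})$ |

We borrow two classical devices from search theory. One is to follow a fixed order or its reverse with equal probability (Gal 1980). The other is to use geometrically increasing search depths with a random offset (Beck and Newman 1970, Kao et al. 1996). Randomizing among routes of similar length is also the approach of Demaine et al. (2021).

### 1.3. Contributions

1. We determine the randomized competitive ratio of the $k$-CTP on series-parallel networks up to lower-order terms. It is $(1+o(1))k$, half of the deterministic ratio.
2. We attain this ratio with a polynomial-time strategy that makes a single random choice among $O(k^{1/17})$ possibilities. The strategy reconciles two conflicting requirements, each up to $o(k)$ exceptions. A blockage must be reached along a nearly shortest path, and blockages must be met in an order that does not depend on their distances.

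We do not claim the exact ratio $k+1$, and the problem for general graphs remains open.

Section 2 defines the model. Section 3 states the main theorem and describes the strategy, which is analyzed in Section 4. Section 5 treats variants of the model. The proofs of the lemmas and propositions are in the supplement.

**Notations.** Constants hidden in $O(\cdot)$ are absolute. We identify a subnetwork with its set of edges, so that $z\in A$ and $A\subseteq A'$ have their usual meaning. The minimum of an empty set is $\infty$.

## 2. Problem Formulation

### 2.1. The routing problem

Let $G$ be an undirected multigraph with $m$ edges, nonnegative edge lengths, a source $s$ and a destination $t$. A *route* is a simple $s$–$t$ path. The traveller knows $G$ and an integer $k\ge1$. A set $B$ of at most $k$ edges is blocked, and it is chosen before the traveller's random choices. The status of an edge can be observed from its endpoints.

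**Assumption 1.** *Some route avoids $B$, and the distance $\lambda_0$ from $s$ to $t$ in $G$ is positive.*

We fix a shortest route $P^*$ avoiding $B$ and denote its length by $\mathrm{OPT}$. A strategy is *$c$-competitive* if its expected distance travelled is at most $c\cdot\mathrm{OPT}$ on every instance.

Our strategy looks only at the edge that it intends to cross next. If that edge is blocked, we say that it is *discovered*. Each edge is discovered at most once.

### 2.2. Series-parallel networks

**Assumption 2.** *$G$ is two-terminal series-parallel with terminals $s$ and $t$.*

Thus $G$ is built from single edges by two operations. A series composition joins networks end to end. A parallel composition identifies their sources and identifies their sinks. A tree describing this construction can be found in linear time (Valdes et al. 1982).

The nodes of this tree are the *components* of $G$. Its root is $G$ and its leaves are the edges. Any two components are nested or disjoint. A route that crosses a series component crosses all its children in order. A route that crosses a parallel component crosses exactly one of its children. We fix an arbitrary order on the children of each parallel component.

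For a component $N$, we define three lengths:

- $\lambda^*(N)$ is the distance from its source to its sink within $N\setminus B$;
- $\lambda(N)$ is the same distance when only the edges discovered so far are removed;
- $y(N)$ is the length of a shortest route that crosses $N$ and avoids the edges discovered so far.

The traveller can compute $\lambda$ and $y$. Both are nondecreasing in time, and $\lambda\le\lambda^*$. If $C$ is a child of $N$ and $y(N)<\infty$, then
$$
y(C)-y(N)=\begin{cases}0&\text{if $N$ is a series component,}\\ \lambda(C)-\lambda(N)&\text{if $N$ is a parallel component.}\end{cases}\tag{1}
$$
Moreover, $A\subseteq A'$ implies $y(A)\ge y(A')$.

A *predecessor* of an edge $z$ is a child of a series component containing $z$ that comes before the child containing $z$. On any route through $z$, the part before $z$ consists of one crossing of each predecessor.

## 3. Theoretical and Computational Analysis

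### 3.1. Characterization of the optimal ratio

**Theorem 1.** *Under Assumptions 1 and 2, there is a polynomial-time randomized strategy whose expected distance travelled is at most*
$$
\bigl(|B|+O(k^{16/17})\bigr)\cdot\mathrm{OPT}.
$$
*Consequently, the optimal randomized competitive ratio on series-parallel networks is $(1+o(1))k$.*

The second assertion follows from the first and from the lower bound $k+1$ of Westphal (2008), which holds on $k+1$ disjoint paths.

The following example shows why the two obvious strategies fail.

**Example 1.** Take $k+1$ branches in parallel. Each consists of a bundle of open parallel edges followed by one edge of length zero. All but one of these last edges are blocked.

Suppose first that the bundles are single edges with distinct lengths close to $1$, and that the longest branch is open. A traveller who always tries a shortest route discovers all $k$ blockages and pays about $2k+1$.

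To avoid this, the traveller can draw a cap $L$ on the route length and try the routes within the cap in a fixed order or in its reverse. To balance branches of different lengths, one takes $\ln(L/\mathrm{OPT})$ uniform on $[0,1]$. Now suppose that each bundle contains edges of nearly every length in $[1,e]$, ordered so that the lengths first decrease and then increase. The traveller discovers $k/2$ blockages on average, but reaches each along an edge of length close to $L$. The expected cost is about $(e-1)k$.

The remedy is to prefer short routes locally and to follow the fixed order globally. The strategy learns where the boundary between the two lies by counting its discoveries.

### 3.2. Solution methodology

We set
$$
q=\max\{4,\lfloor k^{1/17}\rfloor\},\qquad \delta=1/q,\qquad H=q^5,\qquad M=\lceil k/H\rceil ,
$$
so that $k/M\le H$.

#### 3.2.1. Random choices

With probability $1/2$, the traveller reverses the order of the children at all parallel components. We call this choice the *orientation*. Independently, the traveller draws $u$ uniformly from $\{0,\dots,q-1\}$. The $2q$ resulting deterministic executions are the *runs*.

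A run consists of *rounds* $i=0,1,\dots$, and round $i$ has *cap* $\lambda_0(1+\delta)^{u+qi}$. The ratio of consecutive caps lies in $[2,e]$. The run stops as soon as $t$ is reached.

#### 3.2.2. Conduct of a round

Let $L$ be the cap of the round. We classify the components as follows.

- $N$ is *feasible* if $y(N)\le L$.
- The *level* of $N$ is $\lceil y(N)/(\delta^3L)\rceil\in\{1,\dots,q^3\}$ if $N$ is feasible, and $\infty$ otherwise.
- $N$ is *short* if $\lambda(N)\le\delta L$, and *long* otherwise.

The round is skipped if $G$ is infeasible. Otherwise it starts with no *tokens*, and each edge discovered during the round receives one token.

The round is divided into *epochs*, each of which starts at $s$. At the start of an epoch, the components containing at least $M$ tokens are declared *heavy*, and the others are declared *light*. These labels do not change during the epoch. Every component containing a heavy component is heavy.

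Each feasible parallel component $N$ has a *preferred child*:

- **(P1)** if $N$ is heavy, it is the first feasible child;
- **(P2)** if $N$ is light and short, it is the first child $C$ with $\lambda(C)=\lambda(N)$;
- **(P3)** if $N$ is light and long, it is the first child with the same level as $N$.

**Advancing.** At the start of an epoch the traveller enters $G$. A series component is crossed child by child. A parallel component is crossed through its preferred child.

The *trail* is the path from $s$ to the current position, with all backtracked parts erased. A component is *completed* if the current trail crosses it from source to sink. It is *active* if the traveller is in the process of crossing it. The edge about to be tried counts as active.

**Retreating.** When an edge $z$ is discovered, the traveller places its token and updates $\lambda$ and $y$. If $G$ is still feasible, let $K$ be the largest feasible parallel component that contains $z$ and whose preferred child does not contain $z$. It exists, because the smallest feasible component containing $z$ has these properties. The traveller then applies the first rule that fits.

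- **(R1)** If $G$ is infeasible, walk back to $s$ and end the round.
- **(R2)** If some completed heavy component is infeasible, remove all tokens from one such component, walk back to $s$, and start a new epoch.
- **(R3)** If this is the $M$th discovery of the epoch, walk back to $s$ and start a new epoch.
- **(R4)** If the number of discoveries in the epoch is a multiple of $q$, let $F$ be the largest light component containing $z$. Walk back to the source of the larger of $F$ and $K$, and enter that component again.
- **(R5)** Otherwise, walk back to the source of $K$ and enter $K$ again.

The traveller always walks back along the trail. Retreats under (R4) and (R5) are *local*, and the component entered again is their *target*.

The rules maintain the following invariant.

> **(I)** Whenever the traveller advances, all active components and all completed heavy components are feasible, and every active parallel component is being crossed through its preferred child.

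By (1), (P2) and (P3), it follows that all active light components have the same level. Note also that $\lambda(D)$ does not change while a component $D$ remains completed, since no edge of $D$ is tried during that time.

**Complexity analysis.** After a discovery, all lengths, levels, token counts and preferred children can be recomputed in $O(m)$ arithmetic operations. The traveller crosses $O(m)$ edges between two discoveries. Including the generation of the caps, a run takes $O(km+\log(\mathrm{OPT}/\lambda_0))$ operations on numbers of polynomial size.

## 4. Competitive Analysis of the Strategy

Let $L^*$ be the first cap that is at least $\mathrm{OPT}$, and call its round *decisive*. In that round $G$ stays feasible, so $t$ is reached then at the latest. We have $L^*<3\,\mathrm{OPT}$, and the caps up to $L^*$ sum to at most $6\,\mathrm{OPT}$.

The distance travelled is twice the total length of the retreats, plus the length of the final trail. It therefore suffices to bound these two quantities. Unless stated otherwise, the lengths, levels and labels attached to a discovery are those in force just before it is recorded.

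### 4.1. Lengths of trails

For an active or completed component $A$, let $\mathrm{len}(A)$ be the length of the part of the trail inside $A$. Light components are crossed almost optimally.

**Lemma 1.** *Every completed light component $D$ satisfies*
$$
(1-\delta)\,\mathrm{len}(D)\le\lambda(D)\le\lambda^*(D)\le\mathrm{len}(D).
$$

Heavy components may be crossed along detours, but there are few of them.

**Lemma 2.** *The following statements hold in a round with cap $L$.*

1. *Let $A$ be an active component that contains no completed heavy component. Then $(1-\delta)\,\mathrm{len}(A)\le L$. If $A$ is light, then also $(1-\delta)\,\mathrm{len}(A)\le\lambda(A)+\delta^3L$. In particular, $\mathrm{len}(A)\le2\delta L$ if $A$ is light and short.*
2. *The target of a local retreat contains no completed heavy component. Hence a local retreat has length at most $2L$.*
3. *The round has at most $3H$ epochs, and every trail has length at most $6HL$.*

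Sections A.1 and A.2 contain the proofs.

### 4.2. Costly discoveries

Let $r_z$ be the length of the retreat that follows the discovery of $z$. The discovery is *costly* if (R5) applies and $r_z>6\delta\,\mathrm{OPT}$. In that case $r_z>2\delta L$.

**Lemma 3.** *The target $K$ of a costly discovery of $z$ is heavy or long. The discovery strictly increases the level of every component $A$ with $z\in A\subsetneq K$. If $K$ is heavy, all these components become infeasible.*

For $z\in B$, consider the smallest component that contains $z$ and is crossed by $P^*$. It is a parallel component, and $z$ does not lie in the child crossed by $P^*$. We call $z$ *early* if its child precedes that of $P^*$, and *late* otherwise. Every blocked edge is early in one orientation and late in the other.

The next two propositions express the two requirements of Section 1.3. The first says that the preference for short routes barely disturbs the order.

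**Proposition 1.** *In the decisive round of any run, at most $2Mq^4$ late edges have a costly discovery.*

The second assigns to each blockage a length $a_z$ that bounds its cost from above and bounds from below the cap needed to incur that cost. It is essential that $a_z$ does not depend on the run.

**Proposition 2.** *There are numbers $a_z\in[0,\infty]$, for $z\in B$, that depend only on the instance and have the following property. In every round of every run, with $L$ the cap of that round, all but at most $55q^{16}$ costly discoveries satisfy*
$$
(1-\delta)\,r_z\le a_z\qquad\text{and}\qquad(1-\delta)\,a_z\le L.\tag{2}
$$

Finally, let $L^-=L^*(1+\delta)^{-q}$. Every cap before the decisive round is at most $L^-$.

**Lemma 4.** *For every $x>0$,*
$$
x\,\bigl[\Pr(L^*\ge x\,\mathrm{OPT})+\Pr(L^-\ge x\,\mathrm{OPT})\bigr]\le1+3\delta .
$$

These four statements are proved in Sections A.3 to A.6.

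### 4.3. Proof of Theorem 1

Call $z\in B$ *regular* in a run if its discovery is costly, satisfies (2), and is not the discovery of a late edge in the decisive round. We first bound all other contributions, in every run.

- By Lemma 2(3), the retreats under (R1)–(R3) and the final trail have total length at most $18H^2L$ in a round with cap $L$. Over all rounds this is $O(q^{10})\,\mathrm{OPT}$.
- There are at most $k/q$ retreats under (R4). By Lemma 2(2), their total length is $O(k/q)\,\mathrm{OPT}$.
- The retreats under (R5) that are not costly have total length at most $6\delta k\,\mathrm{OPT}$.
- By Lemma 2(2) and Propositions 1 and 2, the retreats after costly discoveries of edges that are not regular have total length $O(Mq^4+q^{16})\,\mathrm{OPT}$.

Since $Mq^4\le k/q+q^4$ and $q=\Theta(k^{1/17})$, these contributions add up to $O(k^{16/17})\,\mathrm{OPT}$.

Now fix an edge $z$ that is regular in some run. By (2), we have $0<a_z<\infty$. Put $x=(1-\delta)a_z/\mathrm{OPT}$. Whenever $z$ is regular, (2) gives
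$$
r_z\le \frac{x\,\mathrm{OPT}}{(1-\delta)^2},
$$
and the cap of the current round is at least $x\,\mathrm{OPT}$.

In the orientation in which $z$ is early, this requires $L^*\ge x\,\mathrm{OPT}$. In the other orientation the round is not decisive, so it requires $L^-\ge x\,\mathrm{OPT}$. The orientation is uniform and independent of the caps. Hence Lemma 4 gives
$$
\mathbb E\bigl[2r_z\,\mathbf 1_{z\text{ is regular}}\bigr]
\le\frac{x\,\mathrm{OPT}}{(1-\delta)^2}\Bigl[\Pr(L^*\ge x\,\mathrm{OPT})+\Pr(L^-\ge x\,\mathrm{OPT})\Bigr]
\le\frac{1+3\delta}{(1-\delta)^2}\,\mathrm{OPT}.
$$
Summing over $z\in B$ yields $(|B|+O(k/q))\,\mathrm{OPT}$. The running time was bounded in Section 3.2.2. ∎

## 5. Extensions

### 5.1. A different price for turning back

Suppose that crossing an edge towards $s$ costs $\beta\ge0$ times its length. The cost of a run is then $1+\beta$ times the total length of the retreats, plus the length of the final trail. For fixed $\beta$, Section 4.3 shows that the same strategy has ratio $(1+\beta)k/2+O(k^{16/17})$.

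This is again asymptotically optimal. Take $k+1$ disjoint paths of length one and block all but a uniformly random one just before $t$. Every strategy then turns back at least $k/2$ times in expectation.

### 5.2. Blocked vertices

Suppose that vertices other than $s$ and $t$ may also be blocked, and that this is noticed on arrival. Each such vertex is the junction of two consecutive children of one series component. Inserting an edge of length zero at that junction preserves Assumption 2 and turns a blocked vertex into a blocked edge. Theorem 1 therefore holds with $k$ counting both kinds of blockage.

# Online Supplement

## Appendix A. Omitted Proofs

### A.1. Proof of Lemma 1

The trail avoids $B$, so $\lambda(D)\le\lambda^*(D)\le\mathrm{len}(D)$. It remains to prove the first inequality.

For a parallel component $N\subseteq D$ crossed by the trail, let $C_N$ be the child crossed, and put $g(N)=\lambda(C_N)-\lambda(N)\ge0$. Induction on the decomposition tree gives
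$$
\mathrm{len}(D)-\lambda(D)=\sum_N g(N).\tag{3}
$$
Each $g(N)$ still has the value it had when $N$ was completed. If $N$ was short at that time, then $g(N)=0$ by (I) and (P2).

Let $F$ be the largest light component containing $D$. Between the last entry into $F$ and the completion of $D$, fewer than $q$ edges were discovered. Otherwise one of (R1)–(R4) would have erased the whole trail inside $F$. This period therefore splits into at most $q$ time intervals, during each of which $\lambda$ and $y$ are constant.

Fix one interval. Let $\mathcal S$ be the set of components in the sum (3) that were completed during this interval and were long at that time. Let $N_0$ be a minimal member of $\mathcal S$.

Just before $N_0$ was completed, all components between $C_{N_0}$ and $D$ were active and light, so they had the same level. With $y$ evaluated during the interval, (1) gives
$$
\sum_{N\in\mathcal S,\ N\supseteq N_0}g(N)\le y(C_{N_0})-y(D)\le\delta^3L .
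$$

The minimal members of $\mathcal S$ are disjoint, and the trail has length more than $\delta L$ in each. So there are at most $\mathrm{len}(D)/(\delta L)$ of them. Every member of $\mathcal S$ contains a minimal one, so $\mathcal S$ contributes at most $\delta^2\,\mathrm{len}(D)$ to (3). Summing over at most $q$ intervals gives $\mathrm{len}(D)-\lambda(D)\le\delta\,\mathrm{len}(D)$. ∎

### A.2. Proof of Lemma 2

**Part 1.** Let $z$ be the edge about to be tried. The trail inside $A$ consists of crossings of the predecessors $D$ of $z$ inside $A$, and these are all light. By Lemma 1,
$$
(1-\delta)\,\mathrm{len}(A)\le\sum_D\lambda(D).
$$
The right-hand side is at most the length of a shortest crossing of $A$ that uses $z$ and avoids the discovered edges. That length equals $\lambda(A)+y(z)-y(A)$, which is at most $y(z)\le L$ by (I).

If $A$ is light, then $z$ and $A$ have the same level, so $y(z)-y(A)\le\delta^3L$. The last claim follows because $(\delta+\delta^3)/(1-\delta)\le2\delta$ for $\delta\le1/4$.

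**Part 2.** A light target contains no heavy component. A heavy target must be $K$, whose preferred child has just changed. Infeasible children stay infeasible, so by (P1) the child containing $z$ has just become infeasible.

Every completed component inside $K$ lies in this child and is therefore infeasible too. If one of them were heavy, (R2) would have applied. The bound $2L$ now follows from Part 1.

**Part 3.** At most $k$ tokens are created in a round. Each use of (R2) removes at least $M$ tokens, and each use of (R3) follows $M$ new discoveries. So there are at most $2k/M+1\le3H$ epochs.

Consider a trail. If $G$ is light, the trail has length at most $2L$, by Part 1 or by Lemma 1.

Otherwise, the heavy components that are active or completed form a subtree $\mathcal T$ of the decomposition tree, containing its root. The leaves of $\mathcal T$ are disjoint, and each held at least $M$ tokens at the start of the epoch. So $\mathcal T$ has at most $H$ leaves, and they are all feasible by (I).

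The trail consists of crossings of maximal light components. At most one of these is active, and it contributes at most $2L$. Each completed one, say $F$, contributes at most $2\lambda(F)$ by Lemma 1. Assign $F$ to a leaf $N$ of $\mathcal T$ that is contained in the parent of $F$. There are two cases.

- The parent of $F$ is a parallel component. Then $F$ is its only active or completed child, so the parent is $N$ itself. This happens for at most one $F$ per leaf. Moreover $\lambda(F)\le L$, because $F$ was feasible when it was completed.
- The parent of $F$ is a series component. Then every route crossing $N$ also crosses $F$. The components of this kind assigned to $N$ are disjoint, so their values $\lambda(F)$ sum to at most $y(N)\le L$.

The trail therefore has length at most $4HL+2L\le6HL$. ∎

### A.3. Proof of Lemma 3

We have $\mathrm{len}(K)=r_z>2\delta L$. By Lemma 2(1), $K$ is not both light and short. Let $C$ be the child of $K$ containing $z$.

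If $K$ is heavy, then $C$ becomes infeasible, as shown in Section A.2. So does every component inside $C$. Those containing $z$ were active, and hence feasible, before the discovery.

Now let $K$ be light and long. It is still long after the discovery, so (P3) applies both before and after. The discovery does not change $y$ at the other children of $K$, and the level of $K$ is the minimum of the levels of its children. If the level of $C$ had not changed, $C$ would therefore still be preferred. So the level of $C$ increases.

A component $A$ with $z\in A\subseteq C$ had the same level as $C$ before the discovery, since both were active and light. Afterwards its level is at least that of $C$. ∎

### A.4. Proof of Proposition 1

In the decisive round, every component crossed by $P^*$ is feasible at all times.

**Step 1: the token of a late edge is never removed.** Suppose that (R2) removes the tokens of $N$. Since $N$ is infeasible, it is not crossed by $P^*$.

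Let $N'$ be the smallest component that contains $N$ and is crossed by $P^*$. It is parallel, and it is heavy because $N$ is. The traveller reached $N$ during the current epoch, through what was then the first feasible child of $N'$. This child is not the one crossed by $P^*$, so it precedes that one. Hence all blocked edges in $N$ are early.

**Step 2: witnesses.** Consider a costly discovery of a late edge $z$. We claim that there are a light, long, parallel component $W\ni z$ crossed by $P^*$ and a number $c\le q^3$ such that:

- $W$ has level $c$ before the discovery;
- the child of $W$ crossed by $P^*$ has level greater than $c$ after the discovery.

We call $W$ the *witness* of the discovery.

Let $K_0$ be the smallest component that contains $z$ and is crossed by $P^*$. Its preferred child contains $z$ and comes after the feasible child crossed by $P^*$. By (P1), $K_0$ is light.

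If $K_0$ is long, then (P3) shows that the child crossed by $P^*$ already has a larger level than $K_0$. We take $W=K_0$.

If $K_0$ is short, then $\mathrm{len}(K_0)\le2\delta L<r_z$ by Lemma 2(1), so the target $K$ strictly contains $K_0$. Thus $P^*$ crosses $K$ through the child containing $z$. This child stays feasible, so by Lemma 3 the target $K$ is light and long. The child had the same level as $K$ before the discovery, and by Lemma 3 its level increases. We take $W=K$.

**Step 3: counting.** The route $P^*$ has length more than $\delta L$ inside each witness, and total length at most $L$. Hence the components in which $P^*$ has length more than $\delta L$ include at most $q$ minimal ones. They can therefore be covered by at most $q$ chains of nested components.

Fix one chain and one value of $c$, and list in chronological order the discoveries whose witnesses belong to this chain and have this value. Suppose that a later witness $W'$ were strictly contained in an earlier witness $W$. Then $W'$ would lie in the child of $W$ crossed by $P^*$. That child has had level greater than $c$ since the earlier discovery, so $W'$ could not have level $c$.

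The last witness in the list therefore contains all edges in the list. It is light in its epoch, so it held fewer than $M$ tokens when that epoch started. By Step 1, fewer than $M$ edges of the list were discovered before that epoch. By (R3), at most $M$ were discovered during it.

So the list has at most $2M$ entries. There are at most $q$ chains and $q^3$ values of $c$, which gives the bound $2Mq^4$. ∎

### A.5. Proof of Proposition 2

**Step 1: gates.** We associate a component, called its *gate*, with each costly discovery of an edge $z$. If $z$ has no heavy predecessor, the gate is $G$. Otherwise, let $D$ be the last heavy predecessor of $z$ along the trail. The gate is then the sibling of $D$ that contains $z$.

In both cases, all predecessors of $z$ inside the gate are light. By Lemma 2(2), the gate contains the target $K$.

**Step 2: there are few gates.** We count the gates other than $G$ that occur in one epoch.

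A heavy gate has a heavy sibling. The heavy components form a tree with at most $H$ leaves, so there are at most $2H$ heavy gates.

A light gate $A$ has a heavy parent, so distinct light gates are disjoint. Since $\mathrm{len}(A)\ge r_z>2\delta L$, Lemma 2(1) gives
$$
\lambda^*(A)\ge\lambda(A)>2(1-\delta)\delta L-\delta^3L>\delta L .
$$
By Lemma 2(2), no local retreat erases the completed heavy sibling $D$ of $A$, and no local retreat has a target containing $D$. So for the rest of the epoch no target strictly contains $A$, and $A$ is still active or completed when the epoch ends.

At that time at most one light gate is active, and each of the others contributes more than $\delta L$ to the trail. By Lemma 2(3), there are at most $6Hq+1$ light gates. In total, an epoch has at most $9Hq$ gates other than $G$.

By Lemma 2(2), a round with a costly discovery has cap $L\ge r_z/2>3\delta\,\mathrm{OPT}$. Since $L<3\,\mathrm{OPT}$ and the caps at least double, a run has at most $1+\log_2q\le q$ such rounds.

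Let $\mathcal C$ consist of $G$ and of the gates of all costly discoveries in all $2q$ runs. This set depends only on the instance, and
$$
|\mathcal C|\le1+2q\cdot q\cdot3H\cdot9Hq\le55q^{13}.
$$

**Step 3: the numbers $a_z$.** For $z\in B$, let $A_z$ be the smallest member of $\mathcal C$ containing $z$. Define
$$
a_z=\sum_D\lambda^*(D),
$$
where $D$ ranges over the predecessors of $z$ inside $A_z$.

Consider a costly discovery of $z$ in any run. Its gate belongs to $\mathcal C$ and hence contains $A_z$. So all predecessors of $z$ inside $A_z$ are light, and $A_z$ contains no completed heavy component. Lemmas 1 and 2(1) give
$$
(1-\delta)\,\mathrm{len}(A_z)\le a_z\le\mathrm{len}(A_z)\le\frac{L}{1-\delta}.
$$
This proves the second inequality in (2).

If the target $K$ is contained in $A_z$, then $r_z\le\mathrm{len}(A_z)$, and the first inequality in (2) holds as well. Otherwise $A_z\subsetneq K$, and by Lemma 3 the discovery increases the level of $A_z$. The level of a component increases at most $q^3$ times in a round. Hence at most $q^3|\mathcal C|\le55q^{16}$ costly discoveries in a round violate (2). ∎

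### A.6. Proof of Lemma 4

Let $\gamma=\ln(1+\delta)$, so that $\delta-\delta^2/2\le\gamma\le\delta$. Since $\lambda_0\le\mathrm{OPT}$, the cap $L^*$ is uniform among the $q$ smallest numbers $\lambda_0(1+\delta)^n$ that are at least $\mathrm{OPT}$. Thus
$$
\ln(L^*/\mathrm{OPT})=\theta+j\gamma,
$$
where $\theta\in[0,\gamma)$ is fixed and $j$ is uniform in $\{0,\dots,q-1\}$. In particular, $L^-<\mathrm{OPT}\le L^*<e\,\mathrm{OPT}$. We use throughout that $x(1-\ln x)\le1$ for all $x>0$.

**Case 1: $x\le1$.** Put $i=q-1-j$. We have $\ln(L^-/\mathrm{OPT})<-i\gamma\le-i\delta+\delta/2$. So $L^-\ge x\,\mathrm{OPT}$ requires $i\le q\ln(1/x)+1/2$, an event of probability at most $\ln(1/x)+2\delta$. The expression in the lemma is at most $x(1-\ln x+2\delta)\le1+2\delta$.

**Case 2: $1<x<e$.** The second probability is zero. The event $L^*\ge x\,\mathrm{OPT}$ requires $(j+1)\delta>\ln x$, which has probability at most $1-\ln x+\delta$. The expression is at most $x(1-\ln x+\delta)\le1+3\delta$.

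**Case 3: $x\ge e$.** Both probabilities are zero. ∎
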